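\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Gapped Phases of Duality Defects\\ for Arbitrary Finite Abelian One-Form Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which gapped phases are available to a 3+1d theory that is invariant under gauging an arbitrary finite abelian one-form symmetry $A$. For gauging with a symmetric pairing $\gamma$, an invariant trivially gapped fermionic phase exists if and only if all Gauss sums of $\gamma$ are real. A bosonic one exists if and only if, in addition, $A/2A$ has even dimension. For any composition of gauging and stacking operations, we compute the exact minimal number of vacua of an invariant gapped phase, allowing topological order. It is determined by characteristic polynomials over finite fields and can grow exponentially with the rank of $A$. In contrast, deciding whether such a general duality admits a trivially gapped phase is NP-complete. We give applications to abelian gauge theories and to theories of class $\mathcal S$.
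\end{abstract}

\tableofcontents

\section{Introduction}

A topological defect survives every renormalization group flow that preserves it, and so it restricts the possible long-distance physics. In 3+1 dimensions, a theory that is invariant under gauging a one-form symmetry \cite{GKSW} has a non-invertible defect of this kind, the duality defect \cite{CCHLS,KOZ}. Choi, C\'ordova, Hsin, Lam and Shao \cite{CCHLS} showed that for the group $\Z_N$ it forbids a trivially gapped phase unless $-1$ is a square modulo $N$. In a bosonic theory $N$ must also be odd.

Much more is now known for cyclic groups. Twisted gauging was treated in \cite{triality}. Apte, C\'ordova and Lam \cite{ACL} allowed topological order, and showed that a self-dual gapped phase with one vacuum exists exactly when $N=k^2\ell$ with $-1$ a square modulo $\ell$. These conditions were interpreted as the existence of invariant Lagrangian subgroups in \cite{CHZ,SZ}. Further constraints have appeared in \cite{PR,SSB}.

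For a general group, Antinucci, Benini, Copetti, Galati and Rizi \cite{ABCGR} formulated the obstruction in terms of invariant Lagrangian subgroups (see also \cite{CHZ}). This leaves the problem of deciding when such a subgroup exists. Bashmakov, Del Zotto, Hasan and Kaidi \cite{BDHK} used characteristic polynomials to study that problem for $\Z_p^r$, with $p$ prime and dualities coming from Riemann surfaces of genus $r\leq5$.

In this paper we give explicit necessary and sufficient conditions for every finite abelian group.

\begin{center}\emph{Dualities for a General One-Form Symmetry}\end{center}

Let $A$ be a finite abelian group, let $\hat A=\mathrm{Hom}(A,\Q/\Z)$, and write $\ex(x)=e^{2\pi ix}$. Gauging $A$ produces a dual symmetry $\hat A$, which we identify with $A$ through a non-degenerate bilinear pairing $\gamma:A\times A\to\Q/\Z$. We call this operation $S_\gamma$. By a \emph{duality} $U$ we mean any finite composition of such gaugings and of stackings with symmetry protected topological (SPT) phases. It acts on the group of electric and magnetic charges
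\begin{equation}
D=A\oplus\hat A
\end{equation}
by a symplectic automorphism $g$. A theory is \emph{invariant} if $U$ preserves its partition functions up to a counterterm that does not depend on the background field.

\begin{center}\emph{Dynamical Consequences}\end{center}

Our first result settles the existence of trivially gapped phases for every symmetric pairing. Define
\begin{equation}
\Gamma_n(\gamma)=\sum_{x\in A}\ex\big(n\,\gamma(x,x)\big)\,,\qquad n\in\Z\,.
\end{equation}

\paragraph{Theorem 1} \emph{Let $\gamma$ be symmetric. An $S_\gamma$-invariant trivially gapped fermionic phase exists if and only if every $\Gamma_n(\gamma)$ is real. A bosonic one exists if and only if, in addition, $\dim_{\F_2}A/2A$ is even.}

\medskip
For $A=\Z_N$ the sums are all real exactly when $N$ has no divisor congruent to $0$ or $3$ modulo $4$, and we recover the results of \cite{CCHLS}. For other groups the answer depends on $\gamma$, and obstructions from cyclic factors of different orders can cancel.

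Gauss sums of this type enter the classification of linking forms \cite{Wall,KK}. Geiko and Moore \cite{GM} used them to characterize the forms isomorphic to their negatives. Self-duality requires such an isomorphism whose square is $-1$. The main step in our proof is to construct one whenever the sums are real.

Our second result covers all dualities and all gapped phases. For a prime $p$, set
\begin{equation}\label{Delta}
\Delta_p(g;t)=\prod_{j\geq0}\det\big(t-g\ \big|\ p^jD/p^{j+1}D\big)\in\F_p[t]\,.
\end{equation}
An irreducible polynomial is \emph{self-reciprocal} if its set of roots is closed under inversion. We call $g$ \emph{balanced} if, for every $p$, each self-reciprocal irreducible factor of $\Delta_p(g;t)$ of degree greater than one has even multiplicity.

\paragraph{Theorem 2} \emph{For any duality $U$, the minimal number of vacua of a $U$-invariant gapped phase, bosonic or fermionic, is the least $m\geq1$ for which $g^m$ is balanced.}

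\medskip
For $S_\gamma$ with $\gamma$ symmetric, this number is one if $|A|$ is a sum of two squares, and two otherwise. The cyclic case of this corollary is the criterion of \cite{ACL}. Being balanced is an analog of the Fox--Milnor condition for knots \cite{FM}, and the algebraic part of the proof adapts Milnor's analysis of isometries \cite{Milnor}.

One might hope for an equally simple test for trivially gapped phases of an arbitrary duality. Our third result shows that no efficient test exists unless $\mathrm{P}=\mathrm{NP}$.

\paragraph{Theorem 3} \emph{Given $r$ and a duality for $A=\Z_2^r$, deciding whether an invariant trivially gapped fermionic phase exists is NP-complete. Deciding whether an invariant gapped phase with one vacuum exists takes polynomial time.}

\medskip
Our notion of invariance is that of \cite{CCHLS,ACL}. A given microscopic theory carries further data, namely a generalized Frobenius--Schur indicator \cite{CHZ,ABCGR} and a gravitational phase \cite{HT}. Our obstructions hold for every choice of these data. Our existence statements do not assert that a prescribed choice can be matched.

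\begin{center}\emph{Examples}\end{center}

Neither $\Z_2$ nor $\Z_4$ has a self-dual bosonic SPT phase, but $\Z_4\times\Z_2$ does. For $\Z_4\times\Z_4$ the answer depends on the pairing. The group $\Z_3\times\Z_{27}$ allows a gapped phase with one vacuum although neither factor does, and that phase must be topologically ordered. We also apply Theorem 2 to class $\mathcal S$ theories of arbitrary rank and unbounded genus, and exhibit a duality for $\Z_2^r$ that forces $2^r+1$ vacua.

A natural next step is to combine these criteria with the Frobenius--Schur indicator for non-cyclic groups.

\section{Gapped Phases and Gauging}

In this section we attach a Lagrangian subgroup of $D$ to each vacuum of a gapped phase and show that dualities permute these subgroups. This labeling of phases goes back to \cite{tHooft,DW}. We derive it from cutting and gluing, so that we need not assume that the phase is a gauge theory.

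\subsection{Topological Manipulations}

Let $X$ be a closed, connected, oriented smooth four-manifold, and let $M$ be a finite abelian group. A quadratic form on $M$ is a function $q:M\to\Q/\Z$ with $q(nx)=n^2q(x)$ whose polarization $b(x,y)=q(x+y)-q(x)-q(y)$ is bilinear. The integrated Pontryagin square $\cP_q:H^2(X;M)\to\Q/\Z$ is additive in $q$ and natural in $M$ (see e.g.\ \cite{KT}). It obeys
\begin{align}
\cP_q(u+v)&=\cP_q(u)+\cP_q(v)+\int b(u\cup v)\,,\label{polar}\\
\cP_q\Big(\sum_i u_i\otimes x_i\Big)&=\sum_i q(x_i)\int u_i\cup u_i+\sum_{i<j}b(x_i,x_j)\int u_i\cup u_j\,,\label{integral}
\end{align}
for $u_i\in H^2(X;\Z)$ and $x_i\in M$. If $q(x)=\beta(x,x)$ with $\beta$ bilinear, then $\cP_q(u)=\int\beta(u\cup u)$.

Every symmetric bilinear form $b$ is the polarization of some $q$. Two choices differ by a homomorphism to $\frac12\Z/\Z$, whose Pontryagin square vanishes on spin manifolds by the Wu formula. On spin manifolds we therefore write $\cP_b$.

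Gauging and stacking act on the partition function $\cZ[B]$, $B\in H^2(X;A)$, by
\begin{equation}\label{ST}
\begin{aligned}
(S_\gamma\cZ)[B]&=|H^2(X;A)|^{-1/2}\sum_{a\in H^2(X;A)}\cZ[a]\,\ex\Big(\int\gamma(a\cup B)\Big)\,,\\
(T_q\cZ)[B]&=\ex\big(\cP_q(B)\big)\,\cZ[B]\,.
\end{aligned}
\end{equation}
Both are unitary operators on functions of $B$. The normalization of $S_\gamma$ differs from the usual factor $|H^0(X;A)|/|H^1(X;A)|$ by the Euler counterterm $|A|^{-\chi(X)/2}$. A duality $U$ is a word in these operations, and invariance means
\begin{equation}\label{inv}
(U\cZ)[B]=\kappa(X)\,\cZ[B]\,,
\end{equation}
where $\kappa(X)\neq0$ is a background-independent counterterm. For fermionic theories $X$ is spin.

The group $D$ carries the non-degenerate alternating form
\begin{equation}
\Omega\big((x,\alpha),(x',\alpha')\big)=\alpha(x')-\alpha'(x)\,.
\end{equation}
Let $\phi:A\to\hat A$ be the isomorphism $\phi(x)=\gamma(\,\cdot\,,x)$. We assign to the operations \eqref{ST} the symplectic maps
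\begin{equation}\label{gST}
S_\gamma:\ (x,\alpha)\mapsto\big(-\phi^{-1}\alpha,\ \gamma(x,\cdot\,)\big)\,,\qquad
T_q:\ (x,\alpha)\mapsto\big(x,\ \alpha+b(x,\cdot\,)\big)\,.
\end{equation}
The map $g$ of a duality is the corresponding product.

A subgroup $L\subset D$ is Lagrangian if $L=L^\perp$. Such subgroups correspond bijectively to pairs $(K,b)$ of a subgroup $K\subset A$ and a symmetric bilinear form $b$ on $K$:
\begin{equation}\label{LKb}
L=\{(x,\alpha):\ x\in K,\ \alpha|_K=b(x,\cdot\,)\}\,.
\end{equation}
Indeed, given $L$, let $K$ be its projection to $A$. Isotropy makes $b(x,x')=\alpha(x')$ well defined and symmetric. Then $L$ is contained in the right-hand side of \eqref{LKb}, which is isotropic of order $|A|$.

\subsection{Vacua and Lagrangian Subgroups}\label{sec:vacua}

By a gapped phase we mean a reflection-positive topological quantum field theory (TQFT) on oriented or spin manifolds with two-form $A$ backgrounds. Its number of vacua is the dimension of its state space on $S^3$. It is trivially gapped if it is invertible.

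Reflection positivity makes the algebra of local operators semisimple. Its minimal idempotents split the theory into a direct sum of reflection-positive theories with one vacuum each \cite{Sawin}. Consider one summand. A background has no flux or holonomy on $S^3$, so cutting along a three-sphere gives
\begin{equation}\label{consum}
\cZ_{X\#Y}[B+B']\ \cZ_{S^4}=\cZ_X[B]\ \cZ_Y[B']\,,\qquad \cZ_{S^4}>0\,.
\end{equation}
We also have $\cZ_{S^2\times S^2}[0]>0$, by an argument of C\'ordova and Ohmori \cite{CO}. This number is the squared norm of the state prepared by $S^2\times D^2$. That state is nonzero, because its overlap with the state of $D^3\times S^1$ is $\cZ_{S^4}$.

A background on $S^2\times S^2$ is a pair of fluxes $x,y\in A$. Let $z(x,y)$ be the partition function divided by its value at zero flux. Exchanging the two spheres, or reflecting both, shows that
\begin{equation}
z(x,y)=z(y,x)=z(-x,-y)\,.
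\end{equation}
Every automorphism of the intersection form of $(S^2\times S^2)\#(S^2\times S^2)$ is induced by a diffeomorphism \cite{WallDiff}. Applying this to a handle slide and using \eqref{consum}, we find
\begin{equation}\label{slide}
z(x_1,y_1)\,z(x_2,y_2)=z(x_1+x_2,y_1)\,z(x_2,y_2-y_1)\,.
\end{equation}
Let $K=\{y:z(0,y)\neq0\}$. Four specializations solve this equation.
\begin{itemize}
\item Setting $x_1=x_2=0$ gives $z(0,y_2)=z(0,y_2-y_1)$ for $y_1\in K$. So $K$ is a subgroup and $z(0,y)=1$ on $K$.
\item Setting $(x_1,y_1)=(x,y)=(-x_2,-y_2)$ gives $z(x,y)^2=z(0,y)\,z(-x,-2y)$. By symmetry, $z$ vanishes outside $K\times K$.
\item Setting $x_1=y_2=0$ gives $z(x,y)\,z(x,-y)=1$ on $K\times K$, so $z$ has no zeros there.
\item Setting $y_1=y_2$ shows that $z$ is multiplicative in its first argument on $K\times K$.
\end{itemize}
Hence $z(x,y)=\ex(b(x,y))$ on $K\times K$ for a symmetric bilinear form $b$, and $z=0$ elsewhere. Through \eqref{LKb}, each vacuum determines a Lagrangian subgroup $L$. We denote the function by $z_L$.

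Conversely, every $L$ is realized by a spin TQFT with partition function
\begin{equation}\label{ZL}
\cZ_L[B]=\frac{|H^0(X;K)|\,|H^1(X;A)|}{|H^1(X;K)|\,|H^0(X;A)|}\sum_{\substack{c\in H^2(X;K)\\ \iota c=B}}\ex\big(\cP_b(c)\big)\,,
\end{equation}
where $\iota$ is induced by $K\subset A$. This is the finite path integral \cite{FHLT} over lifts of $B$ to a $K$-valued field, that is, an $A/K$ gauge theory. It has one vacuum, since its partition function on $S^1\times S^3$ is one. It is invertible exactly when $K=A$, or equivalently $L\cap\hat A=0$.

\subsection{The Action of Dualities on Vacua}

In Appendix \ref{app} we prove that on every closed spin four-manifold
\begin{equation}\label{cov}
U\cZ_L=\lambda\,\cZ_{gL}\,,\qquad \lambda>0\,,
\end{equation}
with $\lambda$ independent of $B$. Consider any collection of dualities, and let $G$ be the finite group generated by their symplectic maps.

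Suppose a gapped phase is invariant under these dualities, and let $\mathcal L$ be the set of Lagrangian subgroups of its vacua. On the connected sum of $n$ copies of $S^2\times S^2$, equation \eqref{consum} gives
\begin{equation}
\cZ=\sum_{L\in\mathcal L}c_L\,z_L^{\otimes n}\,,\qquad c_L>0\,.
\end{equation}
As $L$ ranges over all Lagrangian subgroups, the $z_L$ are pairwise non-proportional. Their $n$-th tensor powers are therefore linearly independent for large $n$. Equations \eqref{inv} and \eqref{cov} then force $g\mathcal L=\mathcal L$, so $\mathcal L$ is a union of $G$-orbits. If the phase is invertible, its partition function has no zeros, so its single subgroup has $K=A$.

Conversely, fix $L$. For each $L'$ in its orbit, choose a product $U'$ of the given dualities that maps $L$ to $L'$. By \eqref{cov} and unitarity, $U'\cZ_L$ is the positive multiple of $\cZ_{L'}$ with the same norm as $\cZ_L$. It thus does not depend on the choice of $U'$, and the sum of these functions over the orbit obeys \eqref{inv} with $\kappa=1$. Each term is the partition function of a finite gauge theory. It has one vacuum, because the operations \eqref{ST} act trivially on $S^1\times S^3$.

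Summing over spin structures turns this direct sum into a bosonic TQFT with the same number of vacua. It remains invariant, as its partition function vanishes on non-spin manifolds. We have shown:

\paragraph{Proposition} \emph{The minimal number of vacua of an invariant gapped phase, bosonic or fermionic, is the size of the smallest $G$-orbit of Lagrangian subgroups of $D$. An invariant trivially gapped fermionic phase exists if and only if some $G$-invariant Lagrangian subgroup satisfies $L\cap\hat A=0$.}

\section{Dynamical Consequences}

As in \cite{CCHLS}, we use the fact that topological operations commute with renormalization group flow. A gapped theory that is invariant under $U$ must end in a $U$-invariant phase, so it remains to solve the algebraic problems in the Proposition.

We begin with $U=S_\gamma$ for symmetric $\gamma$. Any symmetric form on $A$ can be written as $b(x,y)=\gamma(Jx,y)$ with $J$ self-adjoint. Its Lagrangian subgroup consists of the elements $(x,\phi Jx)$, which \eqref{gST} maps to $(-Jx,\phi x)$. Invariant fermionic SPT phases therefore correspond to solutions of
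\begin{equation}\label{J}
\gamma(Jx,y)=\gamma(x,Jy)\,,\qquad J^2=-1\,.
\end{equation}
Conditions of this form appear in \cite{ABCGR}.

A bosonic SPT phase has partition function $\ex(\cP_q(B))$ up to a background-independent factor \cite{KT,GKSW}. If it is invariant, then restricting to spin manifolds shows that the polarization of $q$ is $\gamma(Jx,y)$ with $J$ as in \eqref{J}. Completing the square with \eqref{polar}, we see that $S_\gamma$ replaces $q$ by $-q\circ J^{-1}$. The remaining factor is the partition function of a two-form gauge theory with non-degenerate action, which is an invertible gravitational term \cite{GKSW}. Since $q$ can be read off on $\mathbb{CP}^2$, the bosonic problem is to solve \eqref{J} together with
\begin{equation}\label{qJ}
q\text{ has polarization }\gamma(Jx,y)\,,\qquad q(Jx)=-q(x)\,.
\end{equation}

Equation \eqref{J} implies $\gamma(Jx,Jx)=-\gamma(x,x)$. Substituting $x\mapsto Jx$ in $\Gamma_n(\gamma)$ shows that this sum equals its complex conjugate. Reality of the Gauss sums is therefore necessary.

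For the converse we work one prime at a time. The form $\gamma$ is the orthogonal sum of its $p$-primary parts $\gamma_p$. Given $n$, choose $n'$ congruent to $n$ modulo the $p$-part of $|A|$ and divisible by the rest of $|A|$. Then $\Gamma_{n'}(\gamma)$ is a positive multiple of $\Gamma_n(\gamma_p)$. So if all Gauss sums of $\gamma$ are real, the same holds for each $\gamma_p$.

We will use Wall's decomposition \cite{Wall}. Every non-degenerate symmetric form on a finite abelian group is an orthogonal sum of the following blocks:
\begin{itemize}
\item cyclic blocks $\langle a/p^k\rangle$, meaning $\Z_{p^k}$ with the form $axy/p^k$ and $p\nmid a$;
\item blocks $E_k$ and $F_k$ on $\Z_{2^k}^2$, with Gram matrices $2^{-k}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $2^{-k}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
\end{itemize}
We call $k$ the \emph{level} of the block.

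\subsection{SPT Analysis at Odd Primes}

If $p\equiv1\pmod4$, take $J$ to be multiplication by a square root of $-1$ modulo the exponent of the group.

Let $p\equiv3\pmod4$, and let $m_k$ be the number of blocks of level $k$. By the classical evaluation of quadratic Gauss sums, $\Gamma_{p^j}(\langle a/p^k\rangle)$ is nonzero. It is imaginary if $k-j$ is positive and odd, and real otherwise. Reality of $\Gamma_{p^j}(\gamma_p)$ thus says that $m_{j+1}+m_{j+3}+\cdots$ is even. Comparing $j$ with $j+2$ shows that every $m_k$ is even.

We can therefore group the blocks into pairs $\langle a/p^k\rangle\oplus\langle a'/p^k\rangle$. On each pair set
\begin{equation}\label{pair}
J=\mat{u}{a'v}{av}{-u}\,,\qquad u^2+aa'v^2\equiv-1\pmod{p^k}\,.
\end{equation}
The congruence has a solution modulo $p$, because $u^2$ and $-1-aa'v^2$ each take $(p+1)/2$ values. It lifts to $p^k$ by Hensel's lemma. The matrix $\mathrm{diag}(a,a')J$ is symmetric and $J^2=u^2+aa'v^2$, so \eqref{J} holds.

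At any odd prime, $q(x)=2^{-1}\gamma(Jx,x)$ solves \eqref{qJ}, where $2$ is inverted modulo the order of the group.

\subsection{SPT Analysis at the Prime Two}

At $p=2$, blocks of different levels can cancel. We first list four forms that admit a solution, and then show that real Gauss sums allow a decomposition into these.

Define the \emph{sign} $\epsilon=\pm1$ of $\langle a/2^k\rangle$ by $a\equiv\epsilon\pmod4$. At level one the sign can be chosen freely, since $\langle1/2\rangle=\langle-1/2\rangle$. In the following table the Gram matrix is $2^{-k}M$, and the two cyclic blocks in a row have opposite signs, so that $aa'\equiv3\pmod4$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{form}&M&J&J^2\\ \hline
E_k&\mat0110&\mat01{-1}0&-1\\[12pt]
F_k&\mat2112&v\mat231{-2}&7v^2\\[12pt]
\langle a/2^k\rangle\oplus\langle a'/2^k\rangle&\mat a00{a'}&\mat u{a'v}{av}{-u}&u^2+aa'v^2\\[12pt]
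\langle a/2^k\rangle\oplus\langle a'/2^{k-1}\rangle&\mat a00{2a'}&\mat u{2a'}a{-u}&u^2+2aa'
\end{array}
\end{equation}
In each row $J$ is a well-defined endomorphism and $MJ$ is symmetric. An integer congruent to $1$ modulo $8$ is a square modulo every power of $2$, so we can choose $u,v$ with $J^2\equiv-1\pmod{2^{k+1}}$:
\begin{itemize}
\item In the second row, use $-1/7\equiv1\pmod8$.
\item In the third row, take $u=0$ if $aa'\equiv7\pmod8$ and $u=2$ if $aa'\equiv3\pmod8$, and solve for $v$.
\item In the fourth row, use $-1-2aa'\equiv1\pmod8$.
\end{itemize}
This solves \eqref{J}. Now set
\begin{equation}\label{qblock}
q(x)=2^{-k-1}\,x^TMJx\,.
\end{equation}
In the first three rows this is well defined on $\Z_{2^k}^2$. In the fourth it equals $aux_1^2/2^{k+1}+aa'x_1x_2/2^{k-1}-a'ux_2^2/2^k$, which is well defined on $\Z_{2^k}\oplus\Z_{2^{k-1}}$. Since $J^T(MJ)J=MJ^3\equiv-MJ\pmod{2^{k+1}}$, it solves \eqref{qJ}.

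Next we need two changes of basis, which are versions of the standard relations among $2$-adic forms \cite{KK,CS}.

\paragraph{Move 1.} \emph{The signs of two cyclic blocks at adjacent levels can be reversed simultaneously.} Let $f,f'$ generate $\langle a/2^{k+1}\rangle\oplus\langle a'/2^k\rangle$. The elements $f+f'$ and $af'-2a'f$ are orthogonal generators. They present the same form as
\begin{equation}
\big\langle(a+2a')/2^{k+1}\big\rangle\oplus\big\langle aa'(a+2a')/2^k\big\rangle\,.
\end{equation}
Modulo $4$ the new numerators are $-a$ and $-a'$.

\paragraph{Move 2.} \emph{Three cyclic blocks at level $k\geq2$ can be replaced by one cyclic block and one $E_k$ or $F_k$, preserving $\sum\epsilon$ modulo $4$.} The sum of the three generators spans an orthogonal summand $\langle(a_1+a_2+a_3)/2^k\rangle$. Its complement is defined by $\sum a_ix_i\equiv0\pmod{2^k}$, and there $\sum a_ix_i^2$ is even. The complement therefore contains no cyclic block, and must be $E_k$ or $F_k$.

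\medskip
Assume now that all $\Gamma_n(\gamma_2)$ are real, and fix a decomposition into blocks. For $j\geq1$, the classical Gauss sums give
\begin{equation}
\Gamma_{2^{j-1}}\big(\langle a/2^k\rangle\big)\ \in\
\begin{cases}
\mathbb R_{>0}&k<j\,,\\
\{0\}&k=j\,,\\
\mathbb R^\times\cdot\ex(\epsilon/8)&k>j\,.
\end{cases}
\end{equation}
The sums for $E_k$ and $F_k$ are real, since these blocks admit a $J$. They are also nonzero. This is clear for $k\leq j$, and for $k>j$ they are positive multiples of the Gauss sums of the non-degenerate quadratic forms $xy/2^{k-j}$ and $(x^2+xy+y^2)/2^{k-j}$. Consequently,
\begin{equation}\label{signsum}
\text{if level $j\geq1$ has no cyclic block, then}\quad\sum_{\text{cyclic blocks above level }j}\epsilon\equiv0\pmod4\,.
\end{equation}

Following \cite{CS}, call a maximal interval of levels that each contain a cyclic block a \emph{compartment}. If a compartment does not contain level one, apply \eqref{signsum} just below and just above it. The difference shows that its signs sum to zero modulo $4$. It therefore has an even number $2s$ of cyclic blocks, and the number of negative signs is congruent to $s$ modulo $2$. We now pair the cyclic blocks in each compartment.

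\begin{enumerate}
\item \emph{The compartment is a single level $k\geq2$.} Apply Move 2 until two cyclic blocks remain. Their signs sum to zero modulo $4$, so they are opposite.

\item \emph{The compartment has several levels, all at least $2$.} Join two cyclic blocks by an edge if their levels are adjacent. This graph is connected, and applying Move 1 along a path reverses only the signs at its two ends. We can thus reach every assignment of signs with the same product. List the blocks by decreasing level. The alternating assignment has $s$ negative signs, so it can be reached. Pair the first block with the second, the third with the fourth, and so on. Each pair has opposite signs and levels differing by at most one.

\item \emph{The compartment contains level one.} The sign of a level-one block is free, so together with Move 1 we can reach any assignment. Choose the alternating one and pair as before. If the number of blocks is odd, one $\langle1/2\rangle$ is left over.
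\end{enumerate}

Thus $\gamma_2$ is an orthogonal sum of forms in \eqref{table} and at most one copy of $\langle1/2\rangle$. On that copy $J=1$ solves \eqref{J}, which completes the fermionic case. Each form in \eqref{table} has two generators, so the extra copy is absent when $\dim A/2A$ is even. Then \eqref{qblock} gives a bosonic solution.

Finally, we show that a bosonic solution requires $\dim A/2A$ to be even. The form $q$ in \eqref{qJ} is non-degenerate, so it is the discriminant form of an even lattice \cite{Wall}. If that lattice has signature $\sigma$, Milgram's formula \cite{MH} states that
\begin{equation}
\sum_{x\in A}\ex(q(x))=|A|^{1/2}\,\ex(\sigma/8)\,.
\end{equation}
The left-hand side is real by \eqref{qJ}. So $\sigma$ is even, and the lattice has even rank. Its Gram matrix modulo $2$ is alternating and hence also has even rank. The cokernel of that matrix is $A/2A$, which therefore has even dimension. This proves:

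\paragraph{Theorem 1} \emph{Let $\gamma$ be symmetric. An $S_\gamma$-invariant trivially gapped fermionic phase exists if and only if every $\Gamma_n(\gamma)$ is real. A bosonic one exists if and only if, in addition, $\dim_{\F_2}A/2A$ is even.}

\subsection{The Minimal Number of Vacua}

Now let $U$ be any duality. We will show that $g$ preserves a Lagrangian subgroup exactly when it is balanced.

View $D$ as a module over $\Z[t,t^{-1}]$, with $t$ acting as $g$. Its composition factors are fields $\F_p[t]/(f)$ with $f$ irreducible. The multiplicity of such a factor is the exponent of $f$ in \eqref{Delta}. The dual of this module is $\F_p[t]/(f^*)$, where the roots of $f^*$ are the inverses of those of $f$.

If $I\subset D$ is invariant and isotropic, $\Omega$ identifies $D/I^\perp$ with the dual of $I$. So for $f=f^*$,
\begin{equation}\label{mult}
\mathrm{mult}_f(D)=2\,\mathrm{mult}_f(I)+\mathrm{mult}_f(I^\perp/I)\,.
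\end{equation}
If $I$ is Lagrangian the last term vanishes, and $g$ is balanced.

Conversely, let $g$ be balanced and let $I$ be a maximal invariant isotropic subgroup. The module $D'=I^\perp/I$ inherits a non-degenerate invariant alternating form, and it has no nonzero isotropic submodule. The radical of the form on a simple submodule is a proper submodule, so it is zero. Every simple submodule therefore splits off, and $D'$ is an orthogonal sum of simple modules. Each carries a non-degenerate invariant alternating form, so its polynomial is self-reciprocal and has even degree.

Suppose $D'\neq0$. By \eqref{mult} it then contains two orthogonal copies of some $\F=\F_p[t]/(f)$, with forms $\Omega_1$ and $\Omega_2$. The substitution $t\mapsto t^{-1}$ defines an involution $\mu\mapsto\bar\mu$ of $\F$, which is nontrivial because $\deg f>1$. Invariance of the forms gives $\Omega_i(\mu x,y)=\Omega_i(x,\bar\mu y)$.

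Define an additive map $c$ by $\Omega_2(x,y)=\Omega_1(cx,y)$. It commutes with $t$, so it is multiplication by an element $c\in\F^\times$. Antisymmetry of both forms gives $\bar c=c$. The norm map of a quadratic extension of finite fields is surjective, so there is a $\mu$ with $\mu\bar\mu=-c$. Then
\begin{equation}
\Omega_1(\mu x,\mu y)+\Omega_2(x,y)=\Omega_1\big((\mu\bar\mu+c)x,y\big)=0\,.
\end{equation}
Thus $\{(\mu x,x)\}$ is a nonzero isotropic submodule of $D'$, which is a contradiction. Hence $D'=0$ and $I$ is Lagrangian.

The orbit of $L$ under $g$ has size equal to the least $m\geq1$ with $g^mL=L$. Applying the above to $g^m$ and using the Proposition, we obtain:

\paragraph{Theorem 2} \emph{For any duality $U$, the minimal number of vacua of a $U$-invariant gapped phase, bosonic or fermionic, is the least $m\geq1$ for which $g^m$ is balanced.}

\medskip
As a special case, take $U=S_\gamma T_q$, where $\gamma$ is symmetric and $q$ has polarization $n\gamma$. Identifying $\hat A$ with $A$ through $\phi$, we have $g=\left(\begin{smallmatrix}-n&-1\\1&0\end{smallmatrix}\right)$ and
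\begin{equation}
\Delta_p(g;t)=(t^2+nt+1)^{v_p(|A|)}\,,
\end{equation}
where $v_p$ denotes the exponent of $p$. A gapped phase with one vacuum exists exactly when $v_p(|A|)$ is even for every $p$ modulo which $t^2+nt+1$ is irreducible.

For $n=0$ this says that $|A|$ is a sum of two squares. Otherwise the minimum is two vacua, since $g^2=-1$. For triality, $n=\pm1$, it says that $|A|=x^2+xy+y^2$ for some integers $x,y$. Otherwise the minimum is three vacua, since $g^3=\pm1$. For $A=\Z_N$ these conditions agree with \cite{ACL,CHZ}.

\subsection{SPT Analysis for General Dualities}

Let $A=\Z_2^r$. The maps \eqref{gST} generate $Sp(2r,\F_2)$, and Gaussian elimination expresses any symplectic matrix as a word in them in polynomial time. We may therefore specify a duality by its matrix $g$. By the Proposition, a trivially gapped fermionic phase exists exactly when $g$ preserves a Lagrangian subspace transverse to $\hat A$. A proposed subspace can be checked in polynomial time, so this problem is in NP.

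To show hardness we reduce from \emph{exact cover by 3-sets}, which is NP-complete \cite{GJ}. One is given three-element sets $C_1,\dots,C_n$ with union $C$. The question is whether some subfamily partitions $C$.

Let $s$ be the least odd positive integer such that $d=3s$ obeys $2^d/(4d)\geq n$. There are at least $2^d/(2d)$ irreducible polynomials of degree $d$ over $\F_2$. None is self-reciprocal, because $d>1$ is odd. We can thus choose $f_1,\dots,f_n$ among them such that the $2n$ polynomials $f_i,f_i^*$ are distinct. Since $2^d=O(n\log n)$, exhaustive search finds them in polynomial time. Define
\begin{equation}
V_i=\F_2[t]/(f_i)\,,\qquad V=\bigoplus_iV_i\,,\qquad D=V\oplus V^*\,.
\end{equation}
Let $g$ act by $t$ on $V$ and by the inverse transpose on $V^*$.

The summands $V_i$ and $V_i^*$ are pairwise non-isomorphic simple modules, so every invariant subspace is a sum of some of them. An invariant Lagrangian subspace contains exactly one of $V_i,V_i^*$ for each $i$. These subspaces are therefore
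\begin{equation}
L_I=V_I\oplus\mathrm{Ann}(V_I)\,,\qquad V_I=\bigoplus_{i\in I}V_i\,,\qquad I\subset\{1,\dots,n\}\,,
\end{equation}
where $\mathrm{Ann}$ is the annihilator in $V^*$.

Choose a linear map $\pi:V\to\F_2^{\,C\times\{1,\dots,s\}}$ that sends each $V_i$ isomorphically onto the span of the coordinates in $C_i\times\{1,\dots,s\}$. It is surjective. Let $Y=\ker\pi$. The subspace $Y\oplus\mathrm{Ann}(Y)$ is Lagrangian, so we can choose a symplectic basis of $D$ in which it is $\hat A$, with $r=nd$. Then
\begin{equation}
L_I\cap\hat A=(V_I\cap Y)\oplus\mathrm{Ann}(V_I+Y)\,.
\end{equation}
This vanishes exactly when $\pi$ restricts to an isomorphism on $V_I$. That happens exactly when the sets $C_i$ with $i\in I$ partition $C$, which completes the reduction.

On the other hand, testing whether $g$ is balanced only requires factoring its characteristic polynomial over $\F_2$. Berlekamp's algorithm does this in polynomial time. We conclude:

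\paragraph{Theorem 3} \emph{Given $r$ and a duality for $A=\Z_2^r$, deciding whether an invariant trivially gapped fermionic phase exists is NP-complete. Deciding whether an invariant gapped phase with one vacuum exists takes polynomial time.}

\section{Examples}

\subsection{$U(1)^r$ Gauge Theory}

Maxwell theory at $\tau=iN$ is invariant under gauging $\Z_N$ \cite{CCHLS}. A product of such theories has a diagonal duality defect with $A=\bigoplus_j\Z_{N_j}$ and $\gamma=\bigoplus_j\langle\pm1/N_j\rangle$. The signs record whether the defect or its orientation reversal is used in each factor. Interactions that couple the factors may preserve $A$ and the diagonal defect while breaking the individual defects. Theorems 1 and 2 still apply, with the following results.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$A$&$\gamma$&bosonic SPT&fermionic SPT&minimal vacua\\ \hline
$\Z_2$&any&no&yes&1\\
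$\Z_4$&any&no&no&1\\
$\Z_4\times\Z_2$&any&yes&yes&1\\
$\Z_8\times\Z_2$&any&no&no&1\\
$\Z_4\times\Z_4$&$\langle1/4\rangle\oplus\langle1/4\rangle$&no&no&1\\
$\Z_4\times\Z_4$&$\langle1/4\rangle\oplus\langle-1/4\rangle$&yes&yes&1\\
$\Z_3\times\Z_3$&any&yes&yes&1\\
$\Z_3\times\Z_9$&any&no&no&2\\
$\Z_3\times\Z_{27}$&any&no&no&1\\ \hline
\end{tabular}
\end{center}

Here ``any'' ranges over non-degenerate symmetric pairings. For $(x,y)\in\Z_4\times\Z_2$ and $\gamma=\langle1/4\rangle\oplus\langle1/2\rangle$, an explicit solution of \eqref{J} and \eqref{qJ} is
\begin{equation}
J(x,y)=(x+2y,\ x+y)\,,\qquad q(x,y)=\frac{x^2}8+\frac{xy}2+\frac{y^2}4\,.
\end{equation}
In the fermionic setting the $\Z_2$ factor is unobstructed by itself, yet adding it removes the obstruction of the $\Z_4$ factor. The obstruction to a trivially gapped phase is therefore not additive under orthogonal sums.

\subsection{Theories of Class $\mathcal S$}

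Consider the class $\mathcal S$ theory of type $\mathfrak{su}(N)$ on a closed Riemann surface $\Sigma$ of genus $r$, in a global form with $A=\Z_N^r$. Here $D=H_1(\Sigma;\Z_N)$, and an automorphism of $\Sigma$ gives a duality whose symplectic map is its action on homology \cite{BDHK,ACGR}. If $P(t)$ is the characteristic polynomial on $H_1(\Sigma;\Z)$, then
\begin{equation}
\Delta_p(g;t)=P(t)^{v_p(N)}\pmod p\,.
\end{equation}
The same holds for powers of $g$, so the bound of Theorem 2 depends on $N$ only through its squarefree part.

For example, let $\ell$ be an odd prime and let $\Sigma$ be the curve $y^2=x^\ell+1$, of genus $(\ell-1)/2$. The automorphism $x\mapsto e^{2\pi i/\ell}x$ has $P(t)=1+t+\cdots+t^{\ell-1}$. Modulo $\ell$ this is a power of $t-1$. Modulo $p\neq\ell$ it is squarefree, and the degree of its factors is the order of $p$ in $\Z_\ell^\times$. The factors are self-reciprocal exactly when $-1$ is a power of $p$ modulo $\ell$, that is, when this order is even.

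Hence, if a prime of even order modulo $\ell$ divides $N$ to an odd power, every gapped deformation that preserves the defect has at least $\ell$ vacua. For all other $N$ there is an invariant TQFT with one vacuum.

\subsection{Exponentially Many Vacua}

For $A=\Z_p^r$, identify $D$ with the field $\F_{p^{2r}}$ and write $\bar x=x^{p^r}$. Choose $\delta\neq0$ with $\bar\delta=-\delta$, and take
\begin{equation}
\Omega(x,y)=\tfrac1p\,\mathrm{Tr}_{\F_{p^r}/\F_p}\big(\delta(x\bar y-\bar xy)\big)\,.
\end{equation}
Let $g$ be multiplication by an element $\zeta$ of order $p^r+1$. It is symplectic because $\zeta\bar\zeta=1$. It comes from a duality because the maps \eqref{gST} generate $Sp(2r,\F_p)$.

If $\zeta^m=\pm1$, then $g^m$ is balanced. Otherwise $\overline{\zeta^m}=\zeta^{-m}\neq\zeta^m$. The minimal polynomial of $\zeta^m$ is then self-reciprocal, and its degree $d$ divides $2r$ but not $r$. Its multiplicity $2r/d$ is odd, so $g^m$ is not balanced. By Theorem 2, the minimal number of vacua is $(p^r+1)/2$ for odd $p$ and $2^r+1$ for $p=2$.

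\appendix
\section{Gauging the Theories $\cZ_L$ on Spin Manifolds}\label{app}

We prove \eqref{cov} on a closed connected spin four-manifold $X$, allowing torsion in its cohomology. It suffices to treat $U=S_\gamma$ and $U=T_q$. The first part uses the familiar Heisenberg algebra of fluxes \cite{Witten}.

\paragraph{Proportionality.} Let $\beta((x,\alpha),(x',\alpha'))=\alpha(x')$. For $u=(a,\alpha)\in H^2(X;D)$ define
\begin{equation}
(W(u)\cZ)[B]=\ex\Big(\int\alpha\cup(B-a)\Big)\cZ[B-a]\,.
\end{equation}
These operators obey $W(u)W(v)=\ex(\int\beta(u\cup v))\,W(u+v)$. The restriction of $\beta$ to a Lagrangian subgroup $L$ is symmetric. By \eqref{polar},
\begin{equation}
W_L(u)=\ex\big(\cP_{\beta|_L}(u)\big)\,W(u)\,,\qquad u\in H^2(X;L)\,,
\end{equation}
is then a linear representation of $H^2(X;L)$. In the last factor, $u$ stands for its image in $H^2(X;D)$.

The function $\cZ_L$ is fixed by this representation. If $u$ has components $x\in H^2(X;K)$ and $\alpha\in H^2(X;\hat A)$, then $\int\alpha\cup\iota c=\int b(x\cup c)$ by \eqref{LKb}. So $W_L(u)$ replaces the summand in \eqref{ZL} by $\ex(\cP_b(c+x))$ and the constraint by $\iota(c+x)=B$, which leaves the sum unchanged.

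The fixed space has dimension at most one. Let $h=|H^2(X;A)|$. Since $D/L\cong\hat L$, the long exact sequence and Poincar\'e duality show that the image of $H^2(X;L)$ in $H^2(X;D)$ is its own annihilator. It therefore has order $h$. The trace of $W(u)$ is $h$ for $u=0$ and zero otherwise. Hence the projector obtained by averaging $W_L$ has trace at most one.

Substituting \eqref{ST} gives
\begin{equation}
S_\gamma W(u)S_\gamma^{-1}=\ex\Big(-\int\alpha\cup a\Big)W(gu)\,,\qquad
T_qW(u)T_q^{-1}=\ex\big(\cP_q(a)\big)W(gu)\,,
\end{equation}
with $g$ as in \eqref{gST}. In both cases the phase is $\ex(\cP_s(u))$ for the symmetric form $s=\beta(g\,\cdot\,,g\,\cdot\,)-\beta$. Additivity and naturality of $\cP$ now give $UW_L(u)U^{-1}=W_{gL}(gu)$. Thus $U\cZ_L$ and $\cZ_{gL}$ lie in the same space of dimension at most one. It remains to show that both are positive at $B=0$.

\paragraph{Positivity of $\cZ_L[0]$.} Write $\mathcal F_K=H^2(X;\Z)\otimes K$. The universal coefficient sequence is
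\begin{equation}\label{uct}
0\to\mathcal F_K\to H^2(X;K)\to\mathrm{Tor}\big(H^3(X;\Z),K\big)\to0\,.
\end{equation}
Let $\Theta=\mathrm{Tors}\,H^2(X;\Z)\otimes K\subset\mathcal F_K$. By \eqref{integral}, $\cP_b$ vanishes on $\Theta$.

The kernel of $\iota$ is the image of the Bockstein map $H^1(X;A/K)\to H^2(X;K)$. Choose a free presentation $0\to P_1\to P_0\to A/K\to0$ and a lift $P_0\to A$. The Bockstein map then factors through the torsion subgroup of $H^2(X;P_1)$, so $\ker\iota\subset\Theta$. Every term of $\cZ_L[0]$ is therefore positive, for every $L$. This also settles $U=T_q$, which does not change the value at $B=0$.

\paragraph{Positivity after gauging.} The number $(S_\gamma\cZ_L)[0]$ is a positive multiple of
\begin{equation}\label{gs}
\sum_{c\in H^2(X;K)}\ex\big(\cP_b(c)\big)\,.
\end{equation}
Averaging over shifts of $c$ by $\Theta$ restricts the sum to those $c$ for which $b(c,\cdot\,)\in H^2(X;\hat K)$ annihilates $\Theta$. The annihilator of $\Theta$ contains $\mathcal F_{\hat K}$. The two subgroups have the same index, by \eqref{uct} and $\mathrm{Tors}\,H^3(X;\Z)\cong\mathrm{Tors}\,H^2(X;\Z)$, so they are equal.

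Let $R$ be the radical of $b$. Apply the left exact functor $\mathrm{Tor}(H^3(X;\Z),\,\cdot\,)$ to $0\to R\to K\to\hat K$. Together with \eqref{uct}, this shows that the surviving classes $c$ are exactly the sums of an element of $\mathcal F_K$ and a class coming from $H^2(X;R)$. Shifts by the latter do not change $\cP_b$. So \eqref{gs} is a positive multiple of the same sum over $\Lambda\otimes K$, where $\Lambda$ is the intersection lattice of $X$.

This lattice is even and unimodular. Its signature is divisible by $8$, so it has even rank $2m$ and determinant $(-1)^m$. Over the $p$-adic integers, even unimodular lattices are classified by rank and determinant modulo squares \cite{CS}. Thus at every prime $\Lambda$ is a sum of $m$ hyperbolic planes. The sum factorizes over primes, and by \eqref{integral} each factor depends only on the corresponding $p$-adic lattice. It therefore equals
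\begin{equation}
\Big(\sum_{x,y\in K}\ex\big(b(x,y)\big)\Big)^m=\big(|K|\,|R|\big)^m>0\,.
\end{equation}
This completes the proof of \eqref{cov}.

\end{document}
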